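# When is the orbit category of a Frobenius category Frobenius?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an exact automorphism of a Frobenius category $\mathcal E$. Nájera Chávez gave sufficient conditions for the orbit category $\mathcal E/F$, and for its completion, to be Frobenius with stable category $\underline{\mathcal E}/F$. We give a necessary and sufficient condition that involves only the additive category $\underline{\mathcal E}/F$: it has weak kernels and its monomorphisms split. For the completion, both vanishing hypotheses of his theorem are removed. For $\mathcal E/F$, split idempotents are replaced by weak idempotent completeness, and an example shows that this assumption cannot be dropped.

## 1. Introduction

All categories are additive and, except for module categories, essentially small. No ground field is needed.

Let $F$ be an automorphism of a category $\mathcal A$. The *orbit category* $\mathcal A/F$ has the objects of $\mathcal A$ and the graded morphism groups
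$$(\mathcal A/F)(X,Y)=\bigoplus_{n\in\mathbb Z}\mathcal A(X,F^nY).$$
For homogeneous $a,b$ with $a$ of degree $n$, composition is given by $b\circ a=F^n(b)\,a$.

Call $(\mathcal A,F)$ *left bounded* if for all $X,Y$ we have $\mathcal A(X,F^nY)=0$ for $n\ll0$. Call it *bounded* if this also holds for $n\gg0$. In the left bounded case, replacing $\bigoplus$ by $\prod$ defines the *completed orbit category* $\widehat{\mathcal A}$. We write $p$ for the canonical functor from $\mathcal A$ to either category.

Let $\mathcal E$ be a Frobenius category with subcategory of projectives $\mathcal P$, and let $F$ be an automorphism of the exact category $\mathcal E$. Nájera Chávez [N1] asked whether the orbit category has a Frobenius structure for which $p$ is exact.

### Previous results

Working over a field, and assuming that $\underline{\mathcal E}/F$ equals its triangulated hull in the sense of Keller [Ke], he proved two theorems [N1, §6].

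**(I)** If idempotents split in $\mathcal E/F$, then $\mathcal E/F$ is Frobenius, $p$ is exact, and the stable category is $\underline{\mathcal E}/F$.

**(II)** The same holds for $\widehat{\mathcal E}$ if $\mathcal E$ is Krull–Schmidt and left bounded, and in addition:

- **(H1)** $\mathcal E(X,F^nX)=0$ for all indecomposable $X$ and all $n<0$;
- **(H2)** for all $X,Y$, we have $\underline{\mathcal E}(X,F^nY)=0$ for $n\gg0$.

As far as I know, these are still the best general results on the question. The application in [N2] retains (H1) and assumes that the stable orbit category is Hom-finite.

Later work has developed *hulls* of orbit categories. Fan, Keller and Qiu [FKQ] prove the universal property of the pretriangulated hull. Fan and Wu [FW, Appendix B] construct an exact dg orbit hull. They show that it preserves the Frobenius property and is compatible with stable categories up to idempotent completion. These constructions enlarge the orbit category. We determine when the enlargement is unnecessary.

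### New results

Consider the following condition on an additive category.

> **(WS)** Every morphism has a weak kernel, and every monomorphism has a left inverse.

Every triangulated category satisfies (WS).

A category is *weakly idempotent complete* if every split epimorphism has a kernel [Bü, §7]. Triangulated categories have this property. The weak idempotent completion $\mathcal A^\flat$ consists of the objects $M$ of the idempotent completion such that $M\oplus U\cong V$ for some $U,V\in\mathcal A$. It equals $\mathcal A$ exactly when $\mathcal A$ is weakly idempotent complete.

**Theorem A.** *Let $\mathcal E$ be any Frobenius category with an exact automorphism $F$.*

1. *The category $(\mathcal E/F)^\flat$ has an exact structure making $p$ exact if and only if $\underline{\mathcal E}/F$ satisfies* (WS). *In that case it has such a structure which is Frobenius, with stable category the triangulated hull of $\underline{\mathcal E}/F$.*
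2. *If $\mathcal E/F$ is weakly idempotent complete, then it has a Frobenius structure making $p$ exact if and only if $\underline{\mathcal E}/F$ satisfies* (WS). *The structure from (1) then has stable category $\underline{\mathcal E}/F$.*
3. *The following are equivalent: $\underline{\mathcal E}/F$ equals its triangulated hull; it admits some triangulated structure, with no compatibility required; it is weakly idempotent complete and satisfies* (WS).

The assumption in (2) cannot be deleted. In §7 we give a Hom-finite Krull–Schmidt category $\mathcal E$ such that $\underline{\mathcal E}/F$ equals its hull, but no exact structure on $\mathcal E/F$ makes $p$ exact.

**Theorem B.** *Let $\mathcal E$ be a Krull–Schmidt Frobenius category with an exact automorphism $F$. Assume that $(\mathcal E,F)$ is left bounded, so that $\widehat{\mathcal E}$ is defined. Then $\widehat{\mathcal E}$ is Krull–Schmidt, and the following are equivalent.*

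- (a) *$\underline{\mathcal E}/F$ satisfies* (WS).
- (b) *$\underline{\mathcal E}/F$ has weak kernels and* (H2) *holds.*
- (c) *$\underline{\mathcal E}/F$ equals its triangulated hull.*
- (d) *$\widehat{\mathcal E}$ has a Frobenius structure making $p$ exact whose stable category is equivalent to $\underline{\mathcal E}/F$.*

*When they hold, the structure in (d) can be chosen so that its stable category is triangle equivalent to the hull.*

Thus in (II) the hypothesis (H1) is unnecessary, and (H2) follows from the remaining hypotheses. The latter fact comes from the next theorem, which needs neither an enhancement nor Hom-finiteness.

**Theorem C.** *Let $F$ be a triangle automorphism of a Krull–Schmidt triangulated category $\mathcal T$, with $(\mathcal T,F)$ left bounded. Then $\mathcal T/F$ satisfies* (WS) *if and only if it has weak kernels and $(\mathcal T,F)$ is bounded. In that case $\mathcal T/F$ is Krull–Schmidt.*

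In particular, if $\mathcal T/F$ is triangulated in any way, then vanishing of all the groups $\mathcal T(X,F^nY)$ for $n\ll0$ forces their vanishing for $n\gg0$.

### Sources of the methods

The embedding in §2 is due to Chen [Ch] and Nájera Chávez [N1]. The sequence (3.2) is a Mayer–Vietoris presentation in the style of Waldhausen [Wa]. The use of finite pieces of a periodic string in §5 is inspired by covering theory; compare [DS] and [Du]. We use standard facts on exact, Frobenius and Krull–Schmidt categories from [Bü], [Ha] and [Kr].

## 2. The ambient category

In this section $\mathcal O$ denotes $\mathcal E/F$ or, when it is defined, $\widehat{\mathcal E}$. Let $\mathcal Q\subset\mathcal O$ be the full subcategory on the objects of $\mathcal P$. Modules are contravariant additive functors to abelian groups.

Let $\mathcal G=\operatorname{gpr}\mathcal Q$ be the category of cokernels of differentials in totally acyclic complexes of finitely generated projective $\mathcal Q$-modules. We use two standard facts (see [AR, Proposition 5.1] and [N1, §3]):

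- $\mathcal G$ is closed in $\operatorname{Mod}\mathcal Q$ under extensions, direct summands and kernels of epimorphisms.
- $\mathcal G$ is Frobenius, and its projective-injective objects are the finitely generated projective modules.

**Lemma 2.1** (cf. [N1]). *The functor $X\mapsto\mathcal O(-,X)|_{\mathcal Q}$ embeds $\mathcal O$ fully faithfully in $\mathcal G$. The composite $\mathcal E\to\mathcal G$ is exact and preserves projectives. For $X,Y\in\mathcal O$, the group $\underline{\mathcal G}(X,Y)$ is $\bigoplus_n\underline{\mathcal E}(X,F^nY)$, respectively $\prod_n\underline{\mathcal E}(X,F^nY)$.*

*Proof.* Sums and products of abelian groups are exact. So for $P\in\mathcal P$, the functors $\mathcal O(P,-)$ and $\mathcal O(-,P)$ are exact on conflations of $\mathcal E$. Thus conflations become short exact sequences, and complete resolutions become totally acyclic complexes.

The functor $\mathcal O(-,Y)$ is left exact on conflations of $\mathcal E$. For a projective presentation $P_1\to P_0\to X$ in $\mathcal E$, Yoneda's lemma therefore gives
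$$\mathcal G(X,Y)=\ker\big(\mathcal O(P_0,Y)\to\mathcal O(P_1,Y)\big)=\mathcal O(X,Y).$$

Finally, choose a deflation $P\to Y$ in $\mathcal E$ with $P\in\mathcal P$. Then $\underline{\mathcal G}(X,Y)$ is the cokernel of $\mathcal O(X,P)\to\mathcal O(X,Y)$, which is computed degree by degree. ∎

We regard $\mathcal O\subset\mathcal O^\flat\subset\mathcal G$ as full subcategories closed under isomorphisms. By the lemma, $\underline{\mathcal E}\to\underline{\mathcal G}$ is a triangle functor.

For $\mathcal O=\mathcal E/F$, the *triangulated hull* of $\underline{\mathcal E}/F$ is the triangulated subcategory of $\underline{\mathcal G}$ that it generates. This agrees with the dg hull used in [N1]. Indeed, by Lemma 2.1, the dg functor from the dg orbit category of acyclic complexes over $\mathcal P$ to totally acyclic complexes over $\mathcal Q$ is a quasi-isomorphism on morphism complexes.

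**Lemma 2.2.** *Let $\mathcal B$ be $\mathcal O$ or $\mathcal O^\flat$. The following are equivalent.*

1. *$\mathcal B$ has an exact structure making $p$ exact.*
2. *Every conflation $X\to M\to Y$ of $\mathcal G$ with $X,Y\in\mathcal O$ has $M\in\mathcal B$.*
3. *$\mathcal B$ is closed under extensions in $\mathcal G$.*

*In that case the exact structure induced from $\mathcal G$ is Frobenius, and $\underline{\mathcal B}$ is a full triangulated subcategory of $\underline{\mathcal G}$.*

*Proof.* (1)⇒(2). Choose a conflation $X\to I\to X'$ in $\mathcal E$ with $I\in\mathcal P$. Since $I$ is injective in $\mathcal G$, the module $M$ is the pullback of $I\to X'$ along some morphism $Y\to X'$. The morphism $I\to X'$ is a deflation in $\mathcal B$, so this diagram also has a pullback $M'$ in $\mathcal B$. Applying $\mathcal B(P,-)$ for $P\in\mathcal Q$ shows that $M'$ is the pullback in $\operatorname{Mod}\mathcal Q$. Hence $M\cong M'$.

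(2)⇒(3). Only the case $\mathcal B=\mathcal O^\flat$ needs proof. Given a conflation $X\to M\to Y$ with $X,Y\in\mathcal O^\flat$, choose $U,U'\in\mathcal O$ with $X\oplus U$ and $Y\oplus U'$ in $\mathcal O$. By (2), $M\oplus U\oplus U'\in\mathcal O^\flat$. So $M\in\mathcal O^\flat$.

(3)⇒(1). Take the induced exact structure.

For this structure, the objects of $\mathcal Q$ are projective and injective. Every object of $\mathcal O$ has a deflation from, and an inflation into, an object of $\mathcal Q$. Composing with split deflations and inflations gives the same for every object of $\mathcal B$. So the projectives and the injectives of $\mathcal B$ are both the retracts in $\mathcal B$ of objects of $\mathcal Q$. The last assertions follow. ∎

## 3. Proof of Theorem A

In this section $\mathcal O=\mathcal E/F$ and $\mathcal C=\underline{\mathcal E}/F$. For $M\in\mathcal G$, put $h_M=\mathcal G(-,M)|_{\mathcal O}$. This is an $\mathcal O$-module, and it is projective if $M\in\mathcal O$.

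In any orbit category, write $\epsilon_j:F^jY\to Y$ for the isomorphism of degree $j$ given by the identity of $F^jY$.

A conflation $X\to M\to Y$ of $\mathcal G$ with connecting morphism $\delta\in\underline{\mathcal G}(Y,\Sigma X)$ gives an exact sequence
$$0\to h_X\to h_M\to K(\delta)\to0,\qquad K(\delta)(W)=\{y\in h_Y(W):\delta y=0\text{ in }\underline{\mathcal G}\}.\tag{3.1}$$

**Lemma 3.1.** *Suppose that $\mathcal C$ has weak kernels. Let $X\to M\to Y$ be a conflation of $\mathcal G$ with $X,Y\in\mathcal O$. Then there is an exact sequence*
$$0\to h_{U_2}\to h_{U_1}\to h_{U_0}\to h_M\to0\qquad\text{with }U_i\in\mathcal O.$$

*Proof.* Let $\delta\in\mathcal C(Y,\Sigma X)$ be the connecting morphism, and put $K=K(\delta)$. The module $K$ is generated by a lift to $\mathcal O$ of a weak kernel of $\delta$, together with a deflation $P\to Y$ with $P\in\mathcal P$. So it is generated by a single morphism $\psi:Z\to Y$ of $\mathcal O$. Choose $N\ge1$ such that the degrees of the components of $\psi$ lie in some interval $[r,r+N]$.

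For an interval $I$, let $K_I(W)$ consist of the elements of $K(W)$ whose nonzero components have degrees in $I$. For $s\ge0$, form the external direct sum
$$K^s(W)=\bigoplus_{n\in\mathbb Z}K_{[n,n+s]}(W).$$
This is an $\mathcal O$-module: a morphism of degree $m$ acts by composition, sending summand $n$ to summand $n+m$.

We claim that the sequence
$$0\to K^{N-1}\xrightarrow{\alpha}K^N\xrightarrow{\beta}K\to0,\qquad \alpha(y)_n=y_{n+1}-y_n,\quad\beta(x)=\sum_nx_n,\tag{3.2}$$
is exact. The families have finite support, so $\alpha$ is injective and $\beta\alpha=0$. Every element of $K(W)$ is a sum of elements $\psi w$ with $w$ homogeneous, so $\beta$ is surjective. If $\beta(x)=0$, put
$$y_n=\sum_{m<n}x_m=-\sum_{m\ge n}x_m.$$
The two expressions show that $y_n\in K_{[n,n+N-1]}(W)$ and that almost all $y_n$ vanish. Since $\alpha(y)=x$, the claim follows.

Next we resolve $K^s$. Put $Y_s=\bigoplus_{j=0}^sF^jY$ and $\sigma=(\epsilon_0,\dots,\epsilon_s):Y_s\to Y$. Composition with $\sigma$ is a bijection from the morphisms $W\to Y_s$ of degree $n$ to the morphisms $W\to Y$ with degrees in $[n,n+s]$.

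Let $\eta:Y_s\to\bigoplus_mF^m\Sigma X$ be the morphism of $\underline{\mathcal E}$ whose entries are the finitely many nonzero components of $\delta\sigma$. For homogeneous $w$, we have $\delta\sigma w=0$ if and only if $\eta w=0$. Since $\eta$ has degree $0$, the submodule $K(\eta)\subset h_{Y_s}$ is graded. Hence $K(\eta)\cong K^s$.

Up to an isomorphism of its target, $\eta$ is the connecting morphism of a conflation $A_s\to B_s\to Y_s$ of $\mathcal E$. So (3.1) gives a resolution
$$0\to h_{A_s}\to h_{B_s}\to K^s\to0.$$

Lift $\alpha$ to these resolutions and take the mapping cone. This is a resolution of $K$ of length two by representable modules. The horseshoe lemma applied to (3.1) gives the required resolution of $h_M$. ∎

**Lemma 3.2.** *Suppose that monomorphisms of $\mathcal C$ split. Let $U\to V\to L$ be a conflation of $\mathcal G$ with $U,V\in\mathcal O$. If $h_V\to h_L$ is surjective, then the conflation splits.*

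*Proof.* For $W\in\mathcal C$ we have $\Sigma W\in\mathcal C$, so $\underline{\mathcal G}(\Sigma W,V)\to\underline{\mathcal G}(\Sigma W,L)$ is surjective. By the long exact sequence, $\mathcal C(W,U)\to\mathcal C(W,V)$ is injective. Thus $U\to V$ is a monomorphism of $\mathcal C$, and so it has a left inverse there. The connecting morphism $L\to\Sigma U$ is therefore zero. ∎

*Proof of Theorem A.* (1) Assume (WS). Let $X\to M\to Y$ be a conflation of $\mathcal G$ with $X,Y\in\mathcal O$. Restricting the sequence of Lemma 3.1 to $\mathcal Q$ gives an exact sequence of $\mathcal Q$-modules
$$0\to U_2\to U_1\to U_0\to M\to0.$$
Let $L=\ker(U_0\to M)\in\mathcal G$. Then $h_L=\ker(h_{U_0}\to h_M)$, so $h_{U_1}\to h_L$ is surjective. Lemma 3.2 gives $L\oplus U_2\cong U_1$.

We may therefore apply Lemma 3.2 to the conflation $L\oplus U_2\to U_0\oplus U_2\to M$. It gives
$$M\oplus U_1\cong U_0\oplus U_2.$$
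So $M\in\mathcal O^\flat$. By Lemma 2.2, $\mathcal O^\flat$ is Frobenius, and its stable category $\mathcal S$ is a triangulated subcategory of $\underline{\mathcal G}$ containing $\mathcal C$. Every object of $\mathcal S$ is the cone of a split monomorphism of $\mathcal C$. Hence $\mathcal S$ is the hull.

Conversely, suppose that $\mathcal O^\flat$ has an exact structure making $p$ exact. By Lemma 2.2, $\mathcal C$ is a full subcategory of a triangulated category $\mathcal S$ in which every object is a retract of an object of $\mathcal C$. A weak kernel in $\mathcal S$, precomposed with a split epimorphism from an object of $\mathcal C$, is a weak kernel in $\mathcal C$. A monomorphism of $\mathcal C$ remains a monomorphism in $\mathcal S$, so it splits. Thus (WS) holds.

(2) This is the case $\mathcal O^\flat=\mathcal O$ of (1).

(3) The first condition implies the second, and the second implies the third. Assume the third. By the proof of (1), every object $M$ of the hull satisfies $M\oplus U\cong V$ for some $U,V\in\mathcal C$. Weak idempotent completeness then gives $M\in\mathcal C$. ∎

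## 4. The Krull–Schmidt property

The Krull–Schmidt property of $\widehat{\mathcal A}$ is proved in [N1] under (H1). The introduction of [N2] states it in general, and we include a proof in that generality. For related results on graded modules, see [HY].

**Lemma 4.1.** *Let $\mathcal A$ be Krull–Schmidt and let $(\mathcal A,F)$ be left bounded. Let $X,Y$ be indecomposable.*

1. *$X\not\cong F^nX$ in $\mathcal A$ for $n\neq0$.*
2. *A morphism $X\to Y$ of $\widehat{\mathcal A}$ is invertible if and only if one of its components is invertible in $\mathcal A$.*
3. *$\widehat{\mathcal A}(X,X)$ is local. Hence $\widehat{\mathcal A}$ is Krull–Schmidt, and in particular has split idempotents.*

*Proof.* (1) Otherwise $\mathcal A(X,F^{jn}X)\ne0$ for all $j\in\mathbb Z$.

(2) Suppose that $a:X\to Y$ has a left inverse $b$. Then $1_X=\sum_nF^n(b_{-n})a_n$ is a finite sum in a local ring. So some $a_n$ is a split monomorphism, hence an isomorphism.

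Conversely, suppose that $a$ has an invertible component. We first find a right inverse. Composing with the inverse of that component, we may assume $X=Y$ and $a_0=1$. Choose $N\ge0$ with $\mathcal A(X,F^nX)=0$ for $n<-N$. The matrix
$$\big(F^j(a_{i-j})\big)_{-N\le i,j\le0}$$
is an endomorphism of $\bigoplus_{j=-N}^0F^jX$. By (1), it is the identity modulo the radical, so it is invertible.

Hence there is $b=\sum_{j=-N}^0b_j$ with $(ab)_0=1$ and $(ab)_i=0$ for $-N\le i<0$. Components of degree less than $-N$ vanish automatically. So $ab=1-r$ with $r$ concentrated in positive degrees, and this has inverse $\sum_{j\ge0}r^j$.

Thus $a$ has a right inverse $a'$. Since $a'$ has a left inverse, it has an invertible component, and so it also has a right inverse. Therefore $a'$ and $a$ are invertible.

(3) For every endomorphism $a$ of $X$, one of $a_0$ and $1-a_0$ is invertible. Apply (2). ∎

For the rest of this section and in §5, let $(\mathcal T,F)$ be as in Theorem C. Put $\mathcal C=\mathcal T/F$ and $\mathcal C_n(X,Y)=\mathcal T(X,F^nY)$.

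**Lemma 4.2.**

1. *Suppose that monomorphisms of $\mathcal C$ split. Then a morphism of $\mathcal C$ that is invertible in $\widehat{\mathcal T}$ is invertible in $\mathcal C$. Consequently $\mathcal C$ is Krull–Schmidt with the same indecomposable objects as $\mathcal T$, and homogeneous endomorphisms of positive degree are nilpotent.*
2. *If $(\mathcal T,F)$ is bounded, then monomorphisms of $\mathcal C$ split.*

*Proof.* (1) Such a morphism is a monomorphism in $\mathcal C$. Its left inverse in $\mathcal C$ must be its inverse in $\widehat{\mathcal T}$. By Lemma 4.1(3), $\mathcal C(X,X)$ is therefore local for indecomposable $X$. If $h$ is homogeneous of positive degree, then $(1-h)^{-1}=\sum_jh^j$ lies in $\mathcal C$. So $h$ is nilpotent.

(2) Here $\mathcal C=\widehat{\mathcal T}$ is Krull–Schmidt. Every morphism is thus a direct sum of an isomorphism and a radical morphism. It suffices to show that a radical morphism $\phi:X\to Y$ with $X\ne0$ is not a monomorphism.

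By Lemma 4.1(2), its finitely many nonzero components are radical in $\mathcal T$. So $(\phi_n):X\to\bigoplus_nF^nY$ is not a split monomorphism. As $\mathcal T$ is triangulated, it is not a monomorphism. Hence some $w\ne0$ in $\mathcal T$ satisfies $\phi_nw=0$ for all $n$, and then $\phi w=0$. ∎

## 5. Proof of Theorem C

We begin with a variant of a familiar indecomposability criterion.

**Lemma 5.1.** *Let $\Sigma^{-1}Y\xrightarrow{\iota}V\xrightarrow{\pi}W\xrightarrow{\delta}Y$ be a triangle in $\mathcal T$, with $Y$ indecomposable and $\mathcal T(\Sigma^{-1}Y,W)=0$. Suppose that $\delta j\neq0$ for every split monomorphism $j:W'\to W$ with $W'$ indecomposable. Then $V$ is zero or indecomposable.*

*Proof.* Let $e$ be an idempotent of $V$. Since $\pi e\iota=0$, we have $e\iota=\iota u$ for some $u$ in the local ring $\operatorname{End}(\Sigma^{-1}Y)$. Replacing $e$ by $1-e$ if necessary, we may assume that $1-u$ is invertible.

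From $e\iota(1-u)=0$ we get $e\iota=0$, so $e$ factors through $\pi$. The restriction of $\pi$ to the image of $e$ is then a split monomorphism killed by $\delta$. Hence $e=0$. ∎

For indecomposable $X,Y$, fix $c(X,Y)\ge1$ such that
$$\mathcal C_n(X,X)=\mathcal C_n(Y,Y)=\mathcal C_n(Y,\Sigma X)=0\qquad\text{for all }n\le-c(X,Y).$$
We will use that $\mathcal C(W,-)$ and $\mathcal C(-,W)$ send triangles of $\mathcal T$ to long exact sequences.

**Proposition 5.2.** *Assume that $\mathcal C$ satisfies* (WS). *Let $X,Y$ be indecomposable and put $c=c(X,Y)$. Let $0\ne f\in\mathcal C_l(X,Y)$ and $g\in\mathcal C_m(X,Y)$, with $l\ge c$ and $m\ge l+c$. Then in $\mathcal C$:*

1. *if $fa=0$, then $ga=fa'$ for some $a'$;*
2. *if $bf=0$, then $bg=b'f$ for some $b'$.*

If $a$ or $b$ is homogeneous, we may take $a'$ or $b'$ homogeneous by passing to the appropriate component.

*Proof.* Choose a triangle $T_0\xrightarrow{q}X\xrightarrow{f}F^lY\to\Sigma T_0$ in $\mathcal T$. In $\mathcal C$, the morphism $q$ is a weak kernel of $f$, and $f$ is a weak cokernel of $q$. Both assertions therefore follow if $gq$ factors through $f$. Suppose that it does not.

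Put $d=m-l\ge c$. For $n\ge0$, put
$$X_n=F^{nd}X,\qquad Y_n=F^{nd+l}Y,\qquad q_n=F^{nd}q,$$
$$f_n=F^{nd}f:X_n\to Y_n,\qquad g_n=F^{nd}g:X_n\to Y_{n+1}.$$
By our supposition, $g_nq_n$ does not factor through $f_{n+1}$ in $\mathcal T$.

Starting with $t_0=q$, recursively choose triangles
$$T_{n+1}\xrightarrow{\binom{s_{n+1}}{t_{n+1}}}T_n\oplus X_{n+1}\xrightarrow{(g_nt_n,\ f_{n+1})}Y_{n+1}\to\Sigma T_{n+1},$$
$$V_n\xrightarrow{v_n}T_n\xrightarrow{g_nt_n}Y_{n+1}\to\Sigma V_n.$$

*Step 1: each $V_n$ is zero or indecomposable.*

Since $f_nq_n=0$, the morphism $q_n$ factors through $t_n$. So $g_nt_n$ does not factor through $f_{n+1}$. In particular $g_nt_n\ne0$ and $T_n\neq0$.

The choice of $c$ gives
$$\mathcal T(\Sigma^{-1}Y_i,X_j)=0\quad(i\ge j),\qquad \mathcal T(X_i,X_j)=\mathcal T(Y_i,Y_j)=0\quad(i>j).$$
By induction on $n$, it follows that $\mathcal T(\Sigma^{-1}Y_i,T_n)=0$ for $i>n$. So the vanishing hypothesis of Lemma 5.1 holds for all the triangles above.

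Since $f\ne0$, that lemma shows that $T_0$ is indecomposable. Suppose that $T_n$ is indecomposable. Let $\binom{j_1}{j_2}$ be a split monomorphism from an indecomposable object to $T_n\oplus X_{n+1}$. Then $j_1$ or $j_2$ is invertible. Assume that $g_nt_nj_1+f_{n+1}j_2=0$.

- If $j_1$ is invertible, then $g_nt_n$ factors through $f_{n+1}$, which is false.
- If $j_2$ is invertible, then $f_{n+1}=-g_n(t_nj_1j_2^{-1})$. This is zero because $\mathcal T(X_{n+1},X_n)=0$, contradicting $f\ne0$.

So Lemma 5.1 shows that $T_{n+1}$ is indecomposable. Finally, as $g_nt_n\neq0$, the same lemma applies to $V_n$.

*Step 2: the objects $V_n$ describe the kernel of $\phi=f+g$.*

Let $x\in\mathcal C(W,X)$ have components $x_j:W\to X_j$ in the degrees $jd$ for $0\le j\le n$, and no others. The equation $\phi x=0$ says
$$f_0x_0=0,\qquad g_jx_j+f_{j+1}x_{j+1}=0\quad(0\le j<n),\qquad g_nx_n=0.$$
Let $k_n\in\mathcal C(V_n,X)$ have the component $t_js_{j+1}\cdots s_nv_n$ in degree $jd$, for $0\le j\le n$. Then $\phi k_n=0$.

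Any solution $x$ of the displayed equations lifts successively to $T_0,\dots,T_n$ and then to $V_n$. So $x=k_n\alpha$ with $\alpha$ of degree $0$. Precomposing with $\epsilon_{-r}$ gives the following statement for every $r\in\mathbb Z$:

> (∗) If $\phi x=0$ and the degrees of $x$ lie in $\{r,r+d,\dots,r+nd\}$, then $x=k_n\alpha$ with $\alpha$ homogeneous of degree $r$.

*Step 3: the contradiction.*

By Lemma 4.2, $\mathcal C$ is Krull–Schmidt. If $\phi$ were a monomorphism, it would split and hence be invertible. By Lemma 4.1, $f$ or $g$ would then be invertible. But $f$ is not, since $T_0\ne0$. Nor is $g$, since $g^{-1}f$ would be a nonzero element of $\mathcal C_{-d}(X,X)$.

So $\phi$ has a nonzero weak kernel $\psi:Z\to X$ in $\mathcal C$. After discarding summands of $Z$, we may assume that $\psi$ vanishes on no nonzero direct summand. Then
$$\psi\theta=0\ \Longrightarrow\ \theta\text{ is radical}.\tag{5.1}$$

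Let $j:Z'\to Z$ be the inclusion of an indecomposable summand. Group the components of $\psi j$ by their degrees modulo $d$, writing $\psi j=\sum_{\rho\in\mathbb Z/d}x^\rho$. The two degrees of $\phi$ are congruent modulo $d$, so $\phi x^\rho=0$ for each $\rho$. Write $x^\rho=\psi\theta_\rho$. By (5.1), $j-\sum_\rho\theta_\rho$ is radical, so some $\theta_\rho$ is not radical. Fix this $\rho$.

Choose $r$ and $n$ such that the degrees of $x^\rho$ lie in $\{r,r+d,\dots,r+(n-1)d\}$. Applying (∗) with $r$ and with $r-d$ gives
$$x^\rho=k_n\alpha=k_n\alpha',$$
where $\alpha,\alpha':Z'\to V_n$ are homogeneous of degrees $r$ and $r-d$.

Write $k_n=\psi\beta$. By (5.1), both $\beta\alpha$ and $\beta\alpha'$ equal $\theta_\rho$ modulo the radical. So neither $\alpha$ nor $\alpha'$ is radical. By Step 1, $V_n$ is indecomposable and both are isomorphisms. Hence $F^rV_n\cong Z'\cong F^{r-d}V_n$ in $\mathcal T$. This contradicts Lemma 4.1(1). ∎

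*Proof of Theorem C.* By Lemma 4.2, it remains to show that (WS) implies boundedness. It suffices to treat indecomposable objects.

*Part 1: endomorphisms.* Let $X$ be indecomposable, and put $\Gamma_n=\mathcal C_n(X,X)$. We show that $\Gamma_m=0$ for $m\gg0$.

We may assume that there is a nonzero homogeneous endomorphism of degree at least $c(X,X)$. It is nilpotent by Lemma 4.2. Its last nonzero power $f$ has degree $l\ge c(X,X)$ and satisfies $f^2=0$. Proposition 5.2 with $a=b=f$ gives
$$\Gamma_mf=f\,\Gamma_m\qquad(m\gg0).\tag{5.2}$$

We claim that for every object $W$,
$$\mathcal C_m(X,W)\,f=0\qquad(m\gg0).\tag{5.3}$$
We may assume that $W$ is indecomposable. We may also assume that $hf\neq0$ for some $h\in\mathcal C_e(X,W)$ with $e\ge c(X,W)$, since otherwise there is nothing to prove. As $(hf)f=0$, Proposition 5.2(1) applied to $hf$ gives
$$\mathcal C_m(X,W)\,f\subset hf\,\Gamma_{m-e}\qquad(m\gg0).\tag{5.4}$$

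First take $W=X$. Then (5.2) and (5.4) give $\Gamma_mf\subset h\,\Gamma_{m-e}f$ for $m\gg0$. Choose $N$ with $h^N=0$. Iterating $N$ times gives $\Gamma_mf=0$ for $m\gg0$. This proves (5.3) for $W=X$, and by (5.2) also
$$f\,\Gamma_m=0\qquad(m\gg0).\tag{5.5}$$
For general $W$, (5.3) now follows from (5.4) and (5.5).

Complete $f$ to a triangle $X\to F^lX\to W\to\Sigma X$, and regard its second map as a morphism $i\in\mathcal C_{-l}(X,W)$. Let $g\in\Gamma_m$ with $m\gg0$. Since $if=0$, Proposition 5.2(2) and (5.3) give
$$ig\in\mathcal C_{m-2l}(X,W)f=0.$$
Hence $g\in f\,\Gamma_{m-l}$, which is zero by (5.5).

*Part 2: arbitrary pairs.* Let $X,Y$ be indecomposable, and put
$$D=\{n:\mathcal C_n(X,Y)\ne0\},\qquad D'=\{n:\mathcal C_n(Y,\Sigma X)\neq0\}.$$
By Part 1, choose $c\ge\max\big(c(X,Y),c(Y,\Sigma X)\big)$ with $\mathcal C_n(X,X)=\mathcal C_n(Y,Y)=0$ for all $n\ge c$. We claim that
$$l,m\in D,\quad l\ge c,\quad m\ge l+c\quad\Longrightarrow\quad m-2l\in D'.\tag{5.6}$$

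Take nonzero $f\in\mathcal C_l(X,Y)$ and $g\in\mathcal C_m(X,Y)$. A triangle on $f$ gives morphisms $X\xrightarrow{f}Y\xrightarrow{i}W\xrightarrow{w}\Sigma X$ of $\mathcal C$, with $\deg i=-l$ and $\deg w=0$. By Proposition 5.2(2), $ig=bf$ for some $b\in\mathcal C_{m-2l}(Y,W)$.

Suppose that $wb=0$. Then $b\in i\,\mathcal C_{m-l}(Y,Y)=0$. So $ig=0$, and $g\in f\,\mathcal C_{m-l}(X,X)=0$, which is false. Thus $wb$ is a nonzero element of $\mathcal C_{m-2l}(Y,\Sigma X)$, proving (5.6).

Applied to the pair $(Y,\Sigma X)$, the same argument gives (5.6) with $D$ and $D'$ interchanged.

Suppose that $D$ is unbounded above, and fix $l\in D$ with $l\ge c$. By (5.6), $D'$ is also unbounded above. Fix $l'\in D'$ with $l'\ge c$, and put $e=2l+2l'$. The two versions of (5.6) show that $m-e\in D$ for every sufficiently large $m\in D$.

Now apply (5.6) to the degrees $m-e$ and $m$. It gives $2e-m\in D'$ for arbitrarily large $m$. This contradicts left boundedness. ∎

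## 6. Proof of Theorem B

The category $\widehat{\mathcal E}$ is Krull–Schmidt by Lemma 4.1. The stable category $\underline{\mathcal E}$ is Krull–Schmidt and left bounded, so (a)⇔(b) is Theorem C. Under (a), $\underline{\mathcal E}/F$ is Krull–Schmidt, hence weakly idempotent complete, and Theorem A(3) gives (c). Each of (c) and (d) implies (a), since triangulated categories satisfy (WS).

It remains to deduce (d) from (a) and (b). Write $\mathcal O,\mathcal Q,\mathcal G$ for the categories of §2 attached to $\mathcal E/F$. Write $\widehat{\mathcal Q},\widehat{\mathcal G}$ for those attached to $\widehat{\mathcal E}$. Consider the right exact functor
$$\Lambda=-\otimes_{\mathcal Q}\widehat{\mathcal Q}:\operatorname{Mod}\mathcal Q\to\operatorname{Mod}\widehat{\mathcal Q}.$$

Composition defines a map
$$\Lambda\big(\mathcal O(-,X)|_{\mathcal Q}\big)\to\widehat{\mathcal E}(-,X)|_{\widehat{\mathcal Q}},$$
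natural in $X\in\mathcal O$. It is invertible for $X\in\mathcal P$. Using a projective presentation in $\mathcal E$, it is invertible for all $X$. So $\Lambda$ extends the inclusion $\mathcal O\to\widehat{\mathcal E}$. As idempotents split in $\widehat{\mathcal E}$, the functor $\Lambda$ sends $\mathcal O^\flat$ into $\widehat{\mathcal E}$.

Let $X,Y\in\mathcal E$, and fix a conflation $\Omega Y\to P\to Y$ of $\mathcal E$ with $P\in\mathcal P$. Every conflation $X\to\widehat M\to Y$ of $\widehat{\mathcal G}$ is its pushout along some $u\in\widehat{\mathcal E}(\Omega Y,X)$. Up to isomorphism, this pushout depends only on the stable class of $u$. By Lemma 2.1 and (b), we may therefore take $u\in\mathcal O(\Omega Y,X)$.

Let $X\to M\to Y$ be the pushout along $u$ in $\mathcal G$. By Theorem A and Lemma 2.2, $M\in\mathcal O^\flat$. Since $\Lambda$ preserves pushouts, $\widehat M\cong\Lambda M$ lies in $\widehat{\mathcal E}$. By Lemma 2.2, $\widehat{\mathcal E}$ is closed under extensions in $\widehat{\mathcal G}$, it is Frobenius, and $p$ is exact.

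Every conflation of $\mathcal G$ with end terms in $\mathcal O$ is a pushout of the above kind, so $\Lambda$ sends it to a conflation. After adding split conflations, the same follows for end terms in $\mathcal O^\flat$. Thus $\Lambda:\mathcal O^\flat\to\widehat{\mathcal E}$ is exact. It preserves projectives, so it induces a triangle functor between the stable categories.

By Theorem A and (c), the source of this functor is $\underline{\mathcal E}/F$ with the triangulation of its hull. The functor is essentially surjective. On morphisms it is the inclusion
$$\bigoplus_n\underline{\mathcal E}(X,F^nY)\to\prod_n\underline{\mathcal E}(X,F^nY),$$
which is bijective by (b). So it is a triangle equivalence. ∎

The criterion can be checked without knowing anything about the hull.

**Corollary 6.1.** *In the setting of Theorem B, suppose that $\mathcal E$ and $F$ are linear over a field. Suppose that $\sum_X\dim\underline{\mathcal E}(X,Y)<\infty$ for each $Y$, where $X$ runs over the isomorphism classes of indecomposables. Then $\widehat{\mathcal E}$ is a Krull–Schmidt Frobenius category with stable category $\underline{\mathcal E}/F$.*

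*Proof.* By Lemma 4.1(1), $F$ acts freely on the isomorphism classes of indecomposables. So (H2) holds, and representable $\underline{\mathcal E}/F$-modules have finite length. Their submodules are then finitely generated, which gives weak kernels. Apply Theorem B(b). ∎

This covers every Krull–Schmidt Frobenius model of the bounded derived category of a Dynkin quiver, with every linear exact automorphism for which the completion is defined.

Theorem B concerns Frobenius structures with stable category $\underline{\mathcal E}/F$, as in (II). If one allows other stable categories, Lemma 2.2 still gives a necessary and sufficient condition, but I do not claim an intrinsic one.

## 7. Examples

Let $k$ be a field. In each example, $F$ is the shift of grading.

**7.1. The assumption in Theorem A(2) cannot be dropped.** Let $R=k[t^2,t^3]\subset S=k[t]$, with $\deg t=1$. Let $\mathcal E$ be the category of finitely generated graded torsion-free $R$-modules. Since $R$ is Gorenstein of dimension one, $\mathcal E$ is Frobenius. It is Hom-finite, Krull–Schmidt and left bounded.

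A module in $\mathcal E$ without free summands is a module over $\operatorname{End}_R(t^2S)=S$ (see [Ba]), and so it is free over $S$. Thus $\mathcal E/F$ is the category of $R$-modules of the form $R^a\oplus S^b$, and $\operatorname{Mod}\mathcal Q=\operatorname{Mod}R$.

We have $\operatorname{Hom}_R(S,R)=t^2S$, so $\underline{\operatorname{End}}_R(S)=k[t]/(t^2)$. Hence $\underline{\mathcal E}/F$ is the category of finitely generated free modules over this self-injective local algebra. It satisfies (WS) and has split idempotents. By Theorem A(3), it equals its hull.

The surjection $R^2\to S$, $(r_1,r_2)\mapsto r_1+tr_2$, comes from a deflation of $\mathcal E$. Its pullback along multiplication by $1+t$ on $S$ is
$$M\cong\{(r_1,r_2)\in R^2:r_1(-1)=r_2(-1)\}\cong R\oplus\mathfrak n,\qquad \mathfrak n=R\cap(1+t)S.$$

The ideal $\mathfrak n$ is the maximal ideal of a smooth point, so it is invertible. It is not principal: a generator would generate $\mathfrak nS=(1+t)S$, and would thus be a nonzero scalar multiple of $1+t\notin R$.

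So $M$ is projective with nontrivial determinant. Since $S$ is not projective, $M$ is not of the form $R^a\oplus S^b$. By Lemma 2.2, **no exact structure on $\mathcal E/F$ makes $p$ exact**. Nevertheless $(\mathcal E/F)^\flat$ and $\widehat{\mathcal E}$ are Frobenius, by Theorems A and B.

**7.2. Theorem A(2) applies where (I) does not.** Let $\mathcal E$ consist of the graded $k[x]/(x^2)$-modules of finite even dimension, with $\deg x=1$. Then $\mathcal E/F$ is the category of ungraded modules of finite even dimension. It is weakly idempotent complete, but not all its idempotents split. The category $\underline{\mathcal E}/F$ consists of the even-dimensional vector spaces and satisfies (WS).

**7.3. Theorem B applies where (II) does not.** Take the product of the category in 7.1 with the category of finite-dimensional graded $k[x]/(x^2)$-modules, where now $\deg x=-1$. This is left bounded for $F$, and its stable orbit category satisfies (WS). Hypothesis (H1) fails for $X=k[x]/(x^2)$. One cannot replace $F$ by $F^{-1}$, because the first factor is not left bounded for $F^{-1}$.
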